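\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs,float}
\usepackage[margin=1.75cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{core}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CM}{\mathsf{CM}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\cl}{{:}}
\newcommand{\dt}{{\cdot}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Complete mappings stabilizing Sylow $2$-subgroups\\ in arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation $\theta$ of a finite group $G$ is a complete mapping when the products $x\theta(x)$ are pairwise distinct. By the Hall--Paige theorem, such a permutation exists precisely when the Sylow $2$-subgroups of $G$ are trivial or noncyclic. Wang, Yu and Feng recently proved that, for central quotients of special linear groups, it can be chosen to stabilize a Sylow $2$-subgroup. We prove this for every finite group that has a complete mapping. Combined with a reduction of Yu et al., this determines the finite groups with complete mappings of both parities, a problem that goes back to Bors and Wang.
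\end{abstract}

\section{Introduction}

All groups in this paper are finite. A \emph{complete mapping} of a group $G$ is a permutation $\theta$ of $G$ for which the products $x\theta(x)$, $x\in G$, are pairwise distinct. More generally, a \emph{complete mapping triple} on a subset $S\subseteq G$ is a family $(a_i,b_i,c_i)_{i\in I}$ with $a_ib_i=c_i$ in which each of the three coordinates runs through $S$ exactly once. For $S=G$, the rule $a_i\mapsto b_i$ identifies such families with complete mappings.

The notion is due to Mann \cite{Mann}, who used it in the study of orthogonal Latin squares. We call a group \emph{admissible} if its Sylow $2$-subgroups are trivial or noncyclic. Hall and Paige \cite{HP} proved that only admissible groups have complete mappings, and that all solvable admissible groups do. The general case was completed by Wilcox \cite{Wilcox}, Evans \cite{Evans09} and Bray et al.\ \cite{BCCSZ}.

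\begin{thm}[\cite{BCCSZ,Evans09,HP,Wilcox}]\label{thm:HP}
The groups that have a complete mapping are exactly the admissible groups.
\end{thm}

With applications to block ciphers in mind, Bors and Wang \cite{BW} asked which groups have both an even and an odd complete mapping. They proved that this holds for groups of odd order greater than $3$, for noncyclic $2$-groups of order greater than $8$, and for solvable admissible groups of order greater than $24$ \cite[Theorem~1.1.6]{BW}. Their tool is a complete mapping $\theta$ that \emph{stabilizes} a subgroup $K$, meaning that $\theta(K)=K$. The restriction of $\theta$ to $K$ may then be exchanged for any other complete mapping of $K$, so both parities pass from $K$ to $G$. Yu et al.\ used this idea to reduce the parity problem to simple groups. We state their result in the form recorded in \cite{WYF}.

\begin{thm}[Yu et al.; see {\cite[Theorem~1.2]{WYF}}]\label{thm:Yu}
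Assume the following.
\begin{itemize}
\item[$(1)$] Each simple group of Lie type, and each of $\mathrm{Co}_1$, $\mathrm{Co}_2$, $\mathrm{Co}_3$, $\mathrm{Fi}_{22}$, $\mathrm{Fi}_{23}$, $\mathrm{Fi}'_{24}$, $\mathrm{Ru}$, $\mathrm{O'N}$, $\mathrm{HN}$, $\mathrm{Ly}$, $\mathrm{Th}$, $\mathrm{B}$, $\mathrm{M}$, has a complete mapping stabilizing a Sylow $2$-subgroup.
\item[$(2)$] Each Ree group ${}^2G_2(3^{2e+1})$, $e\geq1$, has a complete mapping stabilizing a subgroup of order $8p^t$, for some odd prime $p$ and some $t\geq1$.
\end{itemize}
Then every nontrivial admissible group other than $C_3$, $C_2^2$, $C_2^3$ and $Q_8$ has complete mappings of both parities.
\end{thm}

Wang, Yu and Feng \cite{WYF} constructed complete mappings stabilizing a Sylow $2$-subgroup in the groups $\SL_n(q)/Z$, where $Z$ is central and $(n,q)\neq(2,2)$. They left the other groups of Lie type and the sporadic groups open. The random Hall--Paige theorem of M\"uyesser and Pokrovskiy \cite[Theorem~1.1]{MP}, applied to the complement of a Sylow $2$-subgroup $P$, also yields such a mapping in an admissible group $G$. It requires $|G|$ to exceed an unspecified constant and $[G:P]$ to exceed a large power of $\log|G|$. We remove all restrictions on the group.

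\begin{thm}\label{thm:main}
Let $G$ be a finite group and let $P$ be a Sylow $2$-subgroup of $G$. Then $G$ has a complete mapping stabilizing $P$ if and only if $P$ is trivial or noncyclic. In that case, every complete mapping of $P$ extends to a complete mapping of $G$.
\end{thm}

We also verify condition (2) of Theorem~\ref{thm:Yu}, and so obtain the following.

\begin{core}\label{cor:parity}
Every nontrivial admissible group other than $C_3$, $C_2^2$, $C_2^3$ and $Q_8$ has complete mappings of both parities.
\end{core}

The constructions in \cite{WYF} ascend from $P$ through subgroups of odd index. We work instead with a subgroup $H$ whose index may be even, chosen so that the action on $G/H$ has a very large suborbit. The group $P$ has a short orbit $O$ in this action, and the problem separates into two matching problems. The problem on $O$ involves only a transitive $2$-group, and it has a solution unless that group is cyclic and nontrivial. The problem on the complement of $O$ is solved by a greedy choice followed by the marriage theorem, which the large suborbit makes applicable. The proof relies on the classification of finite simple groups and on published subdegrees and subgroup structure of the sporadic groups. It requires no new machine computation.

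Section~\ref{sec:prelim} fixes notation and introduces the two matching problems. Section~\ref{sec:lifting} turns their solutions into complete mappings and reduces Theorem~\ref{thm:main} to simple groups. The matchings are constructed in Section~\ref{sec:matchings}. Sections~\ref{sec:odd} and~\ref{sec:even} treat the groups of Lie type, and Section~\ref{sec:sporadic} treats the alternating and sporadic groups. The proofs are concluded in Section~\ref{sec:summary}.

\section{Preliminaries}\label{sec:prelim}

We write $n_2$ for the largest power of $2$ dividing $n$, and $P^O$ for the permutation group induced by $P$ on an invariant set $O$. Let $\CM(G)$ denote the statement that $G$ has a complete mapping stabilizing a Sylow $2$-subgroup. By conjugation, the choice of Sylow subgroup does not matter.

\subsection{Known results}

The following facts will be used without further comment.
\begin{itemize}
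\item If $K\leq G$ has a complete mapping, then $G$ has one stabilizing $K$ exactly when $G\setminus K$ has a complete mapping triple. In that case every complete mapping of $K$ extends to $G$.
\item The identity map of a group of odd order is a complete mapping. Any complete mapping $\theta$ gives one fixing $1$, namely $x\mapsto\theta(x)\theta(1)^{-1}$.
\item A group that is not admissible has a normal $2$-complement, and hence a characteristic subgroup of index $2$.
\end{itemize}

\begin{lem}[M. Hall \cite{MHall}]\label{lem:MHall}
Let $Z$ be an abelian group of order $m$, and let $c_1,\ldots,c_m\in Z$ have product $1$. Then there are enumerations $a_1,\ldots,a_m$ and $b_1,\ldots,b_m$ of $Z$ with $b_ia_i^{-1}=c_i$ for all $i$.
\end{lem}

\begin{lem}[Wilcox {\cite[Lemmas~10 and~18]{Wilcox}}]\label{lem:Wilcox}
\leavevmode
\begin{itemize}
\item[$(1)$] If $G$ is admissible and $N$ has index $2$ in $G$, then there are $2$-elements $u,v\in G\setminus N$ such that $\langle u\rangle$ and $\langle v\rangle$ are not conjugate in $G$.
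\item[$(2)$] A simple group of Lie type, other than $\mathrm{Sp}_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$, has a maximal parabolic subgroup $H$ such that $D\subseteq D^2$ for every double coset $D=HgH$.
\end{itemize}
\end{lem}

\subsection{Orbitals and matchings}

Let $G$ act transitively, but not necessarily faithfully, on a set $\Omega$ of size $n$. Fix $\alpha\in\Omega$ and put $H=G_\alpha$. An \emph{orbital} is an orbit $\Delta$ of $G$ on $\Omega\times\Omega$. We write $\Delta(x)=\{y:(x,y)\in\Delta\}$. The number $|\Delta(\alpha)|$ is the \emph{valency} of $\Delta$, and the valencies are the \emph{subdegrees} of the action. The orbital containing $(x\alpha,z\alpha)$ corresponds to the double coset $Hx^{-1}zH$.

A \emph{matching} is a set of ordered pairs with distinct first entries and distinct second entries. It is a matching \emph{on} $X$ if both sets of entries equal $X$. An orbital is a regular bipartite graph, so it contains a matching on $\Omega$ by K\H{o}nig's theorem. In particular,
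\begin{equation}\label{eq:half}
\text{every orbital meets }A\times B\text{ whenever }|A|,|B|>n/2.
\end{equation}

\begin{defi}
A matching on $\Omega$ is \emph{balanced for $G$} if it has exactly $|\Delta(\alpha)|$ pairs in each orbital $\Delta$. For $\alpha\in O\subseteq\Omega$, a \emph{complementary matching} for $O$ is a matching on $\Omega\setminus O$ with exactly $|\Delta(\alpha)\setminus O|$ pairs in each orbital $\Delta$.
\end{defi}

Balanced matchings restate the coset condition of \cite[Proposition~14]{Wilcox}. For the regular action of $G$, they are the sets $\{(x,x\theta(x)):x\in G\}$ with $\theta$ a complete mapping.

A pair $(A,B)$ of nonempty subsets of $\Omega$ is \emph{$\Delta$-free} if $\Delta\cap(A\times B)=\varnothing$. Part (2) of the next lemma is a case of a theorem of Wang and Zhang \cite{WZ}, and part (3) is the eigenvalue argument of Gowers \cite{Gowers}. We include the short proofs.

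\begin{lem}\label{lem:free}
Let $\Delta$ have valency $k$, and let $(A,B)$ be $\Delta$-free.
\begin{itemize}
\item[$(1)$] $|A|+|B|\leq2(n-k)$.
\item[$(2)$] If $G$ is primitive, then $|A|+|B|\leq n-k+1$.
\item[$(3)$] If every nontrivial irreducible real representation of $G$ has degree at least $d$, then
\[
\frac{|A||B|}{(n-|A|)(n-|B|)}\leq\frac{n-k}{kd}.
\]
\end{itemize}
\end{lem}

\begin{proof}
For $x\in A$, the set $B$ avoids $\Delta(x)$. Thus $|B|\leq n-k$, and likewise $|A|\leq n-k$. This proves (1).

For (2), choose $(A,B)$ with $\mu=|A|+|B|$ maximal and, subject to this, with $\min\{|A|,|B|\}$ minimal. Transposing $\Delta$ if necessary, assume that $|A|\leq|B|$. Suppose that $\varnothing\neq A\cap gA\neq A$ for some $g\in G$. The pair $(A\cap gA,B\cup gB)$ is $\Delta$-free, so the sum of its sizes is less than $\mu$. Hence $|A\cup gA|+|B\cap gB|>\mu$. As $\Delta$ does not meet $(A\cup gA)\times(B\cap gB)$, we must have $B\cap gB=\varnothing$. Then $2|A|>\mu$, a contradiction. So $A$ is a proper block, whence $|A|=1$ and $\mu\leq1+n-k$.

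For (3), let $M$ be the adjacency matrix of $\Delta$, and let $E\leq\mathbb R^\Omega$ be the space of vectors with sum zero. The eigenspaces of $M^{\mathsf T}M$ on $E$ are $G$-invariant and contain no nonzero fixed vector, so they have dimension at least $d$. The trace on $E$ is $k(n-k)$. Hence $M$ has norm at most $\sqrt{k(n-k)/d}$ on $E$. Decomposing the indicator vectors of $A$ and $B$ along $E$ and the constants, we obtain
\[
0=\langle1_A,M1_B\rangle\geq\frac{k|A||B|}{n}-\sqrt{\frac{k(n-k)}{d}}\cdot\frac{\sqrt{|A||B|(n-|A|)(n-|B|)}}{n},
\]
which is the required inequality.
\end{proof}

\section{Lifting constructions in general groups}\label{sec:lifting}

The formulas in the next proof are those of Hall and Paige \cite[Theorem~1]{HP} and Wilcox \cite[Proposition~14]{Wilcox}; see also \cite[Lemma~3.3]{WYF}. We choose the transversals so that a second subgroup $K$ is preserved. No containment between $H$ and $K$ is assumed.

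\begin{pro}\label{pro:lifting}
Let $G$ be transitive on $\Omega$, let $H=G_\alpha$, and let $K\leq G$. Put $O=K\alpha$ and $Q=K\cap H$. Suppose that $H$ has a complete mapping stabilizing $Q$, that $O$ carries a matching balanced for $K$, and that $O$ has a complementary matching. Then $G$ has a complete mapping stabilizing $K$.
\end{pro}

\begin{proof}
Write the union of the two matchings as $\{(\beta_i,\gamma_i):i\in I\}$, and let $I_0$ index the pairs on $O$. A double coset contains equally many left and right cosets, and each of its left cosets meets each of its right cosets. Since the matching on $O$ is balanced, we can therefore choose a two-sided transversal $\{y_i:i\in I_0\}$ of $Q$ in $K$ such that $(\alpha,y_i\alpha)$ and $(\beta_i,\gamma_i)$ lie in the same orbital of $K$.

These $y_i$ lie in distinct left $H$-cosets and in distinct right $H$-cosets. In the $H$-double coset corresponding to an orbital $\Delta$ of $G$, they leave $|\Delta(\alpha)\setminus O|$ cosets of each kind unused. Hence they extend to a two-sided transversal $\{y_i:i\in I\}$ of $H$ in $G$ such that $(\alpha,y_i\alpha)$ and $(\beta_i,\gamma_i)$ always lie in the same orbital of $G$. Choose $x_i\in G$ mapping the first pair to the second, with $x_i\in K$ for $i\in I_0$. Then $\{x_i\}$ and $\{x_iy_i\}$ are left transversals of $H$.

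Let $\varphi$ be a complete mapping of $H$ stabilizing $Q$. For $(i,h)\in I\times H$, write $y_ih=h'y_r$ with $h'\in H$ and $r\in I$, and set
\[
A(i,h)=x_ih',\qquad B(i,h)=y_r\varphi(h),\qquad C(i,h)=x_iy_ih\varphi(h).
\]
Then $AB=C$, and $C$ is injective. The value of $A$ determines $i$ and $h'$, hence $y_rH=h'^{-1}y_iH$, hence $r$ and $h$. The value of $B$ determines $r$ and $h$, hence $Hy_i=Hy_rh^{-1}$, hence $i$. So $(A,B,C)$ is a complete mapping triple on $G$.

If $(i,h)\in I_0\times Q$, then $y_ih\in K$, so $h'\in Q$ and $r\in I_0$. Thus $A$ and $B$ map $I_0\times Q$ into $K$. They map it onto $K$ because $|I_0||Q|=|K|$.
\end{proof}

Taking $\Omega=G/N$ for a normal subgroup $N$ recovers the following result.

\begin{core}[{\cite[Lemma~3.2]{WYF}}]\label{cor:normal}
If $N\trianglelefteq G$ and both $\CM(N)$ and $\CM(G/N)$ hold, then $\CM(G)$ holds.
\end{core}

The next two lemmas are relative forms of \cite[Propositions~7 and~11]{Wilcox}. The second of those propositions rests on work of Evans \cite{Evans92}. In both lemmas, $G$ is admissible and $P\neq1$ is a Sylow $2$-subgroup.

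\begin{lem}\label{lem:central}
If $z$ is a central involution of $G$ and $\CM(G/\langle z\rangle)$ holds, then $\CM(G)$ holds.
\end{lem}

\begin{proof}
Use bars for images modulo $\langle z\rangle$, and let $(\bar a_i,\bar b_i,\bar c_i)_{i\in I}$ be a complete mapping triple on $\overline G\setminus\overline P$. Since $P$ is noncyclic, there is $y\in P$ such that $\bar y$ is an involution. Define fixed-point-free involutions $\sigma,\tau$ of $I$ by $\bar b_{\sigma i}=\bar b_i\bar y$ and $\bar c_{\tau i}=\bar c_i\bar y$. The union of two perfect matchings is bipartite, so there is a partition $I=J\mathbin{\dot\cup}J'$ with $\sigma J=\tau J=J'$.

Choose lifts $b_j,c_j\in G$ for $j\in J$, and put $b_{\sigma j}=b_jy$ and $c_{\tau j}=c_jy$. For all $i\in I$ put $a_i=c_ib_i^{-1}$. Consider the triples
\[
\begin{array}{lll}
(a_i,\ b_i,\ c_i),&(a_iz,\ b_iyz,\ c_iy)&\text{for }i\in J,\\[2pt]
(a_i,\ b_iy^{-1}z,\ c_iy^{-1}z),&(a_iz,\ b_i,\ c_iz)&\text{for }i\in J'.
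\end{array}
\]
The first entries are the elements $a_i,a_iz$, the second entries are the elements $b_i,b_iz$, and the third entries are the elements $c_i,c_iz$, for $i\in I$. So these form a complete mapping triple on $G\setminus P$.
\end{proof}

\begin{lem}\label{lem:index2}
If $N$ has index $2$ in $G$ and $\CM(N)$ holds, then $\CM(G)$ holds.
\end{lem}

\begin{proof}
Let $(a_i,b_i,c_i)_{i\in I}$ be a complete mapping triple on $S=N\setminus P$. Take $u,v$ as in Lemma~\ref{lem:Wilcox}(1). After conjugating them separately, we may assume that $u,v\in P$. The group $\langle(u,v),(u^{-1},v)\rangle\leq P\times P$ acts on $S$ by $x\mapsto gxh^{-1}$. An element of this group outside $N\times N$ has the form $(u^i,v^j)$ with $i,j$ odd. It has no fixed point, since $\langle u\rangle$ and $\langle v\rangle$ are not conjugate. Hence there is a partition $S=X\mathbin{\dot\cup}X'$ with
\[
uXv^{-1}=X'=u^{-1}Xv^{-1}.
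\]
Consider the triples
\[
\begin{array}{lll}
(a_i,\ b_i,\ c_i),&(ua_i,\ b_iv^{-1},\ uc_iv^{-1})&\text{for }c_i\in X,\\[2pt]
(a_i,\ b_iv^{-1},\ c_iv^{-1}),&(ua_i,\ b_i,\ uc_i)&\text{for }c_i\in X'.
\end{array}
\]
The first entries run through $S\cup uS=G\setminus P$, and the second through $S\cup Sv^{-1}=G\setminus P$. The third entries run through $X$, $X'$, $X'v^{-1}$ and $uX'=Xv^{-1}$, which also partition $G\setminus P$.
\end{proof}

\begin{pro}\label{pro:reduction}
An admissible group $G$ of least order for which $\CM(G)$ fails is nonabelian simple.
\end{pro}

\begin{proof}
The Sylow subgroup $P$ is nontrivial, since otherwise the identity map stabilizes it. Suppose that $G$ has a subgroup $N$ of index $2$. If $N$ is admissible, Lemma~\ref{lem:index2} gives a contradiction. If not, the normal $2$-complement $M$ of $N$ is normal in $G$ with $G/M\cong P$, and Corollary~\ref{cor:normal} gives a contradiction.

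So $G$ has no subgroup of index $2$, and all its quotients are admissible. Let $N\neq G$ be a minimal normal subgroup. By Corollary~\ref{cor:normal}, $N$ is not admissible. It therefore has a characteristic subgroup of index $2$, so $|N|=2$. This contradicts Lemma~\ref{lem:central}. Thus $G$ is simple, and it is nonabelian because $P$ is noncyclic.
\end{proof}

\section{Matchings in permutation groups}\label{sec:matchings}

\subsection{Transitive $2$-groups}

The following proposition extends the Hall--Paige theorem for $2$-groups from regular actions to transitive actions.

\begin{pro}\label{pro:2group}
Let a $2$-group $P$ act transitively on $O$. If $P^O$ is trivial or noncyclic, then $O$ carries a matching balanced for $P$.
\end{pro}

We prepare for the proof with a covering construction. Let $P$ be transitive on a set $X$. A \emph{double matching} on $X$ is a multiset of pairs in which every point occurs twice as a first entry and twice as a second entry, and in which an orbital of valency $k$ occurs $2k$ times. We regard it as a $2$-regular bipartite multigraph, so that it is a union of cycles.

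Let $\zeta$ be a central involution of $P^X$. It has no fixed points. Let $\overline X$ be its set of orbits. If $\overline\Delta$ is an orbital on $\overline X$ of valency $k$, its preimage is $\Delta\cup\Delta^*$, where $\Delta$ is an orbital on $X$ and
\[
\Delta^*=\{(x,\zeta y):(x,y)\in\Delta\}=\{(\zeta x,y):(x,y)\in\Delta\}.
\]
Either $\Delta=\Delta^*$ has valency $2k$, or $\Delta$ and $\Delta^*$ are distinct and have valency $k$. In the second case we say that $\overline\Delta$ \emph{splits}.

Given a double matching on $\overline X$, replace each of its pairs by two pairs $(x,y),(\zeta x,\zeta y)$ lying above it. For a split orbital, choose these in $\Delta$ for half of its $2k$ pairs and in $\Delta^*$ for the other half. The result is a double matching on $X$, and each of its cycles projects onto a cycle of the original one. Repeated passage to $\overline X$ ends in a single point, so every transitive $P$-set has a double matching.

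\begin{proof}[Proof of Proposition~\ref{pro:2group}]
We may assume that $P$ is faithful and noncyclic.

Suppose first that $P$ has no normal subgroup $C_2^2$. Then $P$ is dihedral, semidihedral or generalized quaternion \cite[Theorem~5.4.10]{Gorenstein}. A point stabilizer meets a cyclic maximal subgroup trivially, so it is trivial or is generated by a noncentral involution. In the latter case some noncyclic maximal subgroup avoids that involution. In both cases $P$ has a noncyclic regular subgroup. A complete mapping of this subgroup gives a matching balanced for it, and hence for $P$.

Now let $V=\{1,z,t,tz\}$ be a normal four-subgroup with $z\in Z(P)$. Let $X$ be the set of $\langle z\rangle$-orbits on $O$.

\smallskip
\emph{Case 1: $V$ is semiregular.} Here $t$ induces a central involution on $X$, whose orbits form the set $Y$ of $V$-orbits on $O$. Take a double matching on $Y$. Each $V$-orbit is the union of two $\langle t\rangle$-orbits; assign these to the two pairs starting at it. It is also the union of two $\langle tz\rangle$-orbits; assign these to the two pairs ending at it. A pair that has received $\{x,tx\}$ and $\{y,tzy\}$ is now replaced by one of
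\[
\{(x,y),(tx,tzy)\},\qquad\{(x,tzy),(tx,y)\}.
\]
Any such choices give a matching on $O$.

The first option uses the orbitals of $(x,y)$ and $(x,zy)$, both above the orbital of $(\bar x,\bar y)$ on $X$. The second uses those of $(x,tzy)$ and $(x,ty)$, both above the orbital of $(\bar x,t\bar y)$. For each orbital on $Y$ that splits on $X$, use each of the two orbitals above it for half of its pairs. Then every orbital on $X$ is selected as many times as its valency. Each selection uses the corresponding orbitals $\Delta$ and $\Delta^*$ on $O$ once each, or twice if they coincide. So the matching is balanced.

\smallskip
\emph{Case 2: $V$ is not semiregular.} As $z$ has no fixed points, we may assume that $t$ fixes a point $\alpha$. Then $t$ is noncentral, so its conjugates are $t$ and $tz$. The subgroup $C_P(t)$ has index $2$, and it contains $P_\alpha$ because $P_\alpha\cap V=\langle t\rangle$. It therefore has two orbits $O_0\ni\alpha$ and $O_1$, fixed pointwise by $t$ and $tz$ respectively. Call a pair \emph{crossing} if its entries lie in different halves $O_0,O_1$, and use the same term on $X$. If $(x,y)$ is crossing, then one of $t,tz$ maps it to $(x,zy)$. Thus crossing orbitals on $X$ do not split on $O$.

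We can pass from $X$ to the two-point set $\{O_0,O_1\}$ by repeatedly factoring out a central involution that preserves the halves. Indeed, while more than two points remain, the kernel of the action on the halves is a nontrivial normal subgroup of the induced group. The four pairs on the two-point set form a double matching with a single cycle. Lifting it, we obtain a double matching on $X$ in which every cycle contains a crossing pair.

For each split orbital on $X$, prescribe $\Delta$ for half of its pairs and $\Delta^*$ for the other half. We lift each pair to a single pair on $O$, in such a way that two pairs meeting at a vertex receive its two different preimages. Traverse each cycle so that a crossing pair comes last. At every earlier pair at most one entry is already determined, and the other can be chosen to give the prescribed orbital. At the last pair both entries are determined, but its orbital does not split. The result is a balanced matching on $O$.
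\end{proof}

Combining this with Proposition~\ref{pro:lifting} gives our main inductive step.

\begin{core}\label{cor:criterion}
Let $G$ be admissible, and assume $\CM$ for all admissible groups of smaller order. Let $G$ act transitively on $n>1$ points with admissible stabilizer $H=G_\alpha$. Choose a Sylow $2$-subgroup $P$ of $G$ such that $P\cap H$ is a Sylow $2$-subgroup of $H$, and put $O=P\alpha$, so that $|O|=n_2$. Then $\CM(G)$ holds provided that
\begin{itemize}
\item[\rm(C1)] $P^O$ is trivial or noncyclic, and
\item[\rm(C2)] $O$ has a complementary matching.
\end{itemize}
\end{core}

When $n$ is odd, $H$ is automatically admissible and (C1) is trivial.

\subsection{Complementary matchings}

Let $G$ be transitive on $\Omega$, where $|\Omega|=n>1$. Let $\alpha\in O\subseteq\Omega$ and $\omega=|O|$. We call $|\Delta(\alpha)\setminus O|$ the \emph{demand} of an orbital $\Delta$. The demands add up to $n-\omega$. The first two criteria are elementary; the second is essentially \cite[Corollary~16]{Wilcox}.

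\begin{lem}\label{lem:easy}
The set $O$ has a complementary matching in each of the following cases:
\begin{itemize}
\item[$(1)$] $G$ is $2$-transitive and $n-\omega\neq1$;
\item[$(2)$] $O=\{\alpha\}$, and every orbital $\Delta$ meets $\Delta(\alpha)\times\Delta(\alpha)$.
\end{itemize}
\end{lem}

\begin{proof}
In case (1), take the graph of a fixed-point-free permutation of $\Omega\setminus O$. In case (2), $G_\alpha$ is transitive on $\Delta(\alpha)$, so the pairs of $\Delta$ within $\Delta(\alpha)$ form a nonempty regular bipartite graph. This contains a matching on $\Delta(\alpha)$. Take the union over the nondiagonal orbitals.
\end{proof}

In the next two lemmas, $\Gamma$ is a nondiagonal orbital of largest valency $k$. We use the marriage theorem in the following form: if $|X|=|Y|$ and $\Gamma$ contains no matching of $X$ onto $Y$, then there is a $\Gamma$-free pair $(A,B)$ with $A\subseteq X$, $B\subseteq Y$ and $|A|+|B|>|X|$.

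\begin{lem}\label{lem:dominant}
Suppose that $k-\omega+1>n/2$. If $G$ is primitive, or if $k-\omega+1\geq2(n-k)$, then $O$ has a complementary matching.
\end{lem}

\begin{proof}
The demand of $\Gamma$ is at least $k-\omega+1$. Meet the demands of the other orbitals by choosing pairs on $\Omega\setminus O$ one at a time. At each step more than $n/2$ first entries and more than $n/2$ second entries are unused, so this is possible by \eqref{eq:half}. The remaining sets $X,Y$ of entries have size at least $k-\omega+1$. This number is at least $n-k+1$ in the primitive case, and at least $2(n-k)$ in the other case. By Lemma~\ref{lem:free} and the marriage theorem, $\Gamma$ contains a matching of $X$ onto $Y$.
\end{proof}

For seven sporadic groups we need a criterion that allows $k<n/2$. We obtain it by reserving some points for $\Gamma$ in advance.

\begin{lem}\label{lem:reserve}
Suppose that every nontrivial irreducible real representation of $G$ has degree at least $d$. Put $\kappa=k-\omega$, $s=\lfloor n/8\rfloor$ and $a=\lfloor n/35\rfloor$, and let $t$ be the sum of the subdegrees less than $n/12$. Assume that $a\geq1$, that $\max\{s,2a\}<\kappa$, that $t+\omega+s<n/2$, and that
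\begin{align}
\frac{\kappa s}{n-\omega}-a+1&>\sqrt{\tfrac12s\ln n},\tag{R1}\\
d(\kappa-s)^2&>11(n-\kappa+s)^2,\tag{R2}\\
dk\,a(\kappa-a)&>(n-k)(n-a)(n-\kappa+a).\tag{R3}
\end{align}
Then $O$ has a complementary matching.
\end{lem}

\begin{proof}
Let $Y_0$ be a uniformly random $s$-subset of $\Omega\setminus O$. For each $x\in\Omega$, the number $|\Gamma(x)\cap Y_0|$ has mean at least $\kappa s/(n-\omega)$. By Hoeffding's inequality for sampling without replacement \cite{Hoeffding}, it lies at least $\lambda$ below its mean with probability at most $e^{-2\lambda^2/s}$. By (R1), it is therefore less than $a$ with probability less than $1/n$. So we can fix $Y_0$ with $|\Gamma(x)\cap Y_0|\geq a$ for all $x$. Fix an $s$-set $X_0\subseteq\Omega\setminus O$ with the same property for the transpose of $\Gamma$.

Meet the demands of the orbitals other than $\Gamma$ one pair at a time, avoiding $O\cup X_0$ in the first entry and $O\cup Y_0$ in the second. Begin with the orbitals of valency less than $n/12$. For these, at least $n-\omega-s-t>n/2$ entries of each kind are always available, and \eqref{eq:half} applies. Afterwards, at least $\kappa-s$ entries of each kind are always available. If an orbital of valency at least $n/12$ had no available pair, Lemma~\ref{lem:free}(3) would give $(\kappa-s)^2/(n-\kappa+s)^2\leq11/d$, contrary to (R2).

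Let $X\supseteq X_0$ and $Y\supseteq Y_0$ be the remaining sets of entries, so that $|X|=|Y|\geq\kappa$. Suppose that $(A,B)$ is $\Gamma$-free with $A\subseteq X$, $B\subseteq Y$ and $|A|+|B|>|X|$. A point of $A$ has at least $a$ neighbours in $Y\setminus B$, so $|B|\leq|Y|-a$ and hence $|A|>a$. Likewise $|B|>a$. Passing to subsets, we may assume that $|A|+|B|=\kappa$ and $|A|,|B|\geq a$. Then $|A||B|\geq a(\kappa-a)$, and
\[
\frac{|A||B|}{(n-|A|)(n-|B|)}=\frac{|A||B|}{n(n-\kappa)+|A||B|}\geq\frac{a(\kappa-a)}{(n-a)(n-\kappa+a)}>\frac{n-k}{kd}
\]
by (R3). This contradicts Lemma~\ref{lem:free}(3). So $\Gamma$ contains a matching of $X$ onto $Y$.
\end{proof}

\section{Groups of Lie type in odd characteristic}\label{sec:odd}

In Sections~\ref{sec:odd}--\ref{sec:sporadic}, $G$ is a nonabelian simple group, and we assume $\CM$ for all admissible groups of smaller order.

In this section $G$ is of Lie type over a field of odd order $q$. We write $B=U\rtimes T$ for a Borel subgroup, $W=N/T$ for the Weyl group of the $BN$-pair, and $\ell$ for its rank. For standard facts and order formulas, see \cite{Carter,Wilson}. The groups $\PSp_4(3)\cong\PSU_4(2)$ and ${}^2G_2(3)'\cong\PSL_2(8)$ are left to Section~\ref{sec:even}.

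\subsection{Rank one}

Let $G$ be $\PSL_2(q)$ with $q\geq5$, or $\PSU_3(q)$, or ${}^2G_2(q)$ with $q\geq27$. Then $T$ is cyclic. Write $T=T_0\times Z$, where $Z$ is its Sylow $2$-subgroup. The group $B$ need not be admissible, so we use its normal subgroup $H=UT_0$ of odd order.

\begin{lem}\label{lem:rankone}
Let $K\leq G$ have a complete mapping. If $K\cap B=Z$ and $[K:Z]$ is even, then $G$ has a complete mapping stabilizing $K$.
\end{lem}

\begin{proof}
Let $\Omega=G/H$, $\alpha=H$ and $O=K\alpha$. Since $K\cap H=1$, the group $K$ is regular on $O$, so $O$ carries a matching balanced for $K$. By Proposition~\ref{pro:lifting}, it suffices to find a complementary matching.

The fibres of the map $\Omega\to G/B$ are the sets $F_x=\{xaH:a\in Z\}$. There are $|U|+1$ of them, and $O$ is a union of $[K:Z]$ fibres. So the number $f$ of fibres outside $O$ is even.

Fix $w\in N\setminus T$. By the Bruhat decomposition, the $H$-double cosets are the sets $cH$ and $HwcH=UwT_0cU$ for $c\in Z$. The orbitals of the first kind have demand $0$. Let $\Delta_c$ be the orbital corresponding to $HwcH$. If $F_x\neq F_y$ and $x^{-1}y\in Hwc_0H$, then
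\begin{equation}\label{eq:fibres}
(xaH,ybH)\in\Delta_c\quad\Longleftrightarrow\quad c=c_0\,b\,(w^{-1}aw)^{-1}.
\end{equation}
In particular, $\Delta_c(\alpha)$ has one point in each fibre other than that of $\alpha$, so $\Delta_c$ has demand $f$.

We form two lists of $|Z|$ elements of $Z$. If $Z=1$, both are $(1)$. Otherwise let $z$ be the involution of $Z$, which is also the product of all its elements. Starting from an enumeration of $Z$, obtain the first list by replacing $z$ with $1$, and the second by replacing $1$ with $z$. Each list has product $1$, and together they contain every element twice.

Dividing all entries of a list by $c_0$ does not change its product. Hence, by \eqref{eq:fibres} and Lemma~\ref{lem:MHall}, any fibre can be matched onto any other so that the orbitals used are those indexed by either list. Group the $f$ fibres outside $O$ into pairs. In each pair, use the first list in one direction and the second list in the other. Every $\Delta_c$ is then used $f$ times.
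\end{proof}

\begin{pro}\label{pro:rankone}
If $\ell=1$, then $\CM(G)$ holds. Moreover, ${}^2G_2(q)$ has a complete mapping stabilizing a subgroup of order $56$.
\end{pro}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup containing $Z$. Then $P\cap B=Z$, and $[P:Z]=(|U|+1)_2$ is even. So Lemma~\ref{lem:rankone} applies to $P$.

In ${}^2G_2(q)$, the normalizer of $P$ has shape $2^3\cl7\cl3$ and contains a subgroup $K=P\cl7$. Since $q$ is an odd power of $3$, we have $|Z|=2$ and $7\nmid q^3(q-1)=|B|$. Thus $K\cap B=Z$ and $[K:Z]=28$. The solvable admissible group $K$ has a complete mapping, so the lemma applies again.
\end{proof}

\subsection{Higher rank}

Let $\ell\geq2$. We apply Corollary~\ref{cor:criterion} to a parabolic subgroup $H$, with $n=[G:H]$. Write $W_H=(N\cap H)/T$. A maximal parabolic subgroup involves $\PSL_2(q)$, so it is admissible. Condition (C1) will come from one of two lemmas.

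\begin{lem}\label{lem:q1}
Let $q\equiv1\pmod4$. Then $n_2=[W:W_H]_2$. If $[W:W_H]\not\equiv2\pmod4$, then $P$ can be chosen to satisfy {\rm(C1)}.
\end{lem}

\begin{proof}
By the order formulas, $n$ is the value at $q$ of a product of cyclotomic polynomials $\Phi_e$ with $e\geq2$. By the Bruhat decomposition, the value of this product at $1$ is $[W:W_H]$. Now $\Phi_e(q)\equiv\Phi_e(1)\not\equiv0\pmod4$, so $n_2=[W:W_H]_2$. Applied to $B$, this shows that $N$ has odd index in $G$.

Let $P$ be a Sylow $2$-subgroup of $N$ containing one of $N\cap H$. Then $[P:P\cap H]=n_2$, so $P\cap H$ is a Sylow $2$-subgroup of $H$. Since $T$ fixes $N\alpha$ pointwise, $P^O$ is a quotient of a Sylow $2$-subgroup of $W$.

The latter is generated by involutions. For symmetric groups this follows from the description by iterated wreath products. The groups of types $B_\ell$ and $D_\ell$ are split extensions of an elementary abelian $2$-group by a symmetric group. The groups of types $G_2,F_4,E_6,E_7,E_8$ have subgroups of odd index of types $A_1A_1,B_4,D_5,A_1D_6,D_8$. Thus a cyclic $P^O$ has order at most $2$, and order $2$ is excluded by the hypothesis.
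\end{proof}

\begin{lem}\label{lem:q3}
Let $q\equiv3\pmod4$. Suppose that a Sylow $2$-subgroup $Q$ of $H$ normalizes a subgroup $L\cong\SL_2(q)$ or $\PSL_2(q)$ of $G$, and that $L\cap H$ is a Borel subgroup of $L$. Then $P$ can be chosen to satisfy {\rm(C1)}.
\end{lem}

\begin{proof}
Choose $P$ to contain a Sylow $2$-subgroup of $LQ$ that contains $Q$. Then $P\cap H=Q$, and $P\cap L$ is a Sylow $2$-subgroup of $L$. The group $L$ induces $\PSL_2(q)$ on the projective line $L\alpha$, with point stabilizers of odd order. Hence $P\cap L$ induces a noncyclic group regularly on the orbit $(P\cap L)\alpha\subseteq O$. So $P^O$ is noncyclic.
\end{proof}

Lemma~\ref{lem:q3} applies when $H$ is the normalizer of a long root subgroup $X$ of order $q$; in the symplectic and unitary groups, $X$ is a group of transvections. Indeed, a Levi complement of $H$ contains a Sylow $2$-subgroup of $H$, and it normalizes both $X$ and the opposite root subgroup $X^-$. We may then take $L=\langle X,X^-\rangle$.

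\begin{pro}\label{pro:higher}
If $\ell\geq2$, then $\CM(G)$ holds.
\end{pro}

\begin{proof}
We separate two special cases from the rest.

\smallskip
\emph{Case 1: $G=\PSL_m(q)$, except when $q\equiv1$ and $m\equiv2\pmod4$.} Let $H$ be the stabilizer of a $1$-space $\langle e\rangle$. The action is $2$-transitive and $n-n_2$ is even, so (C2) holds by Lemma~\ref{lem:easy}(1). If $m$ is odd, then $n$ is odd. If $m$ is even and $q\equiv1\pmod4$, then $[W:W_H]=m$ is divisible by $4$, and Lemma~\ref{lem:q1} gives (C1).

Let $m$ be even and $q\equiv3\pmod4$. A Sylow $2$-subgroup of the stabilizer of $\langle e\rangle$ in $\SL_m(q)$ preserves a complement of $\langle e\rangle$. This complement has odd dimension, and its irreducible summands have $2$-power dimension. So the subgroup preserves a decomposition $\langle e\rangle\oplus\langle e'\rangle\oplus V'$. Lemma~\ref{lem:q3}, applied to the image of $\SL(\langle e,e'\rangle)$, gives (C1).

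\smallskip
\emph{Case 2: $G=G_2(q)$ or ${}^3D_4(q)$, with $q\equiv1\pmod4$.} Take $H=B$. It is admissible, because $T$ is a direct product of two cyclic groups of even order. Since $|W|=12$, Lemma~\ref{lem:q1} gives (C1) and $\omega=4$. For $G_2(q)$ we have $k=q^6$ and $n=(q+1)(q^6-1)/(q-1)$, so
\[
3k-2n=\frac{q^6(q-5)+2q+2}{q-1}\geq3.
\]
For ${}^3D_4(q)$ we have $k=q^{12}$ and $n=(q+1)(q^3+1)(q^8+q^4+1)<1.22k$. In both cases $k-3\geq2(n-k)$ and $k-3>n/2$. So Lemma~\ref{lem:dominant} gives (C2).

\smallskip
\emph{Case 3: all other groups.} Take the maximal parabolic subgroup $H$ in Table~\ref{tab:Lie}. For a classical group, $H$ stabilizes a point or a line of the projective space, totally singular if there is a form. For an exceptional group we give the type of its Levi factor. In the table, $u$ is the order of the unipotent radical of $H$, and
\[
[j]=q^j-1,\qquad N_m=\frac{(q^m-(-1)^m)(q^{m-1}+(-1)^m)}{q^2-1}.
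\]

\begin{table}[H]
\centering\small
\begin{tabular}{lllll}
\toprule
$G$&$H$&$n$&$u$&$[W:W_H]$\\
\midrule
\multicolumn{5}{l}{\emph{All odd $q$}}\\
$\Omega_{2m+1}(q)$, $m\geq3$&line&$[2m][2m-2]/([1][2])$&$q^{4m-5}$&$2\ell(\ell-1)$\\
$\mathrm P\Omega^\varepsilon_{2m}(q)$, $m\geq4$&line&$(q^m-\varepsilon)(q^{m-2}+\varepsilon)[2m-2]/([1][2])$&$q^{4m-7}$&$2\ell(\ell-1)$\\
$F_4(q)$&$C_3$&$(q^4+1)[12]/[1]$&$q^{15}$&$24$\\
$E_6^\varepsilon(q)$&$A_5^\varepsilon$&$(q^4+1)(q^9-\varepsilon)[12]/((q^3-\varepsilon)[1])$&$q^{21}$&$72$ or $24$\\
$E_8(q)$&$E_7$&$[20][24][30]/([1][6][10])$&$q^{57}$&$240$\\
\midrule
\multicolumn{5}{l}{$q\equiv3\pmod4$}\\
$\PSp_{2m}(q)$, $m\geq2$&point&$[2m]/[1]$&$q^{2m-1}$\\
$\PSU_m(q)$, $m\geq4$&point&$N_m$&$q^{2m-3}$\\
$G_2(q)$&short $A_1$&$[6]/[1]$&$q^5$\\
${}^3D_4(q)$&$A_1(q^3)$&$(q+1)(q^8+q^4+1)$&$q^9$\\
$E_7(q)$&$D_6$&$[12][14][18]/([1][4][6])$&$q^{33}$\\
\midrule
\multicolumn{5}{l}{$q\equiv1\pmod4$}\\
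$\PSL_m(q)$, $m=6,10,\ldots$&line&$[m][m-1]/([1][2])$&$q^{2m-4}$&$m(m-1)/2$\\
$\PSp_{2m}(q)$, $m\geq2$&line&$[2m][2m-2]/([1][2])$&$q^{4m-5}$&$2\ell(\ell-1)$\\
$\PSU_m(q)$, $m\geq4$&line&$N_mN_{m-2}/(q^2+1)$&$q^{4m-12}$&$2\ell(\ell-1)$\\
$E_7(q)$&$E_6$&$(q^5+1)(q^9+1)[14]/[1]$&$q^{27}$&$56$\\
\bottomrule
\end{tabular}
\caption{Parabolic subgroups in odd characteristic; $\PSp_4(3)$ is excluded.}\label{tab:Lie}
\end{table}

If $q\equiv3\pmod4$, then $H$ is the normalizer of a long root subgroup, so Lemma~\ref{lem:q3} gives (C1). If $q\equiv1\pmod4$, the last column and Lemma~\ref{lem:q1} give (C1).

The largest orbit of $B$ on $G/H$ has length $u$, so $k\geq u$. In every row,
\[
n<1.85\,u\qquad\text{and}\qquad n_2\leq\ell\,(q+1)_2\leq n/25.
\]
For the first inequality, divide each factor of $n$ by its leading term. The largest ratio is $36400/19683$, for $\mathrm P\Omega_8^+(3)$. The bound on $n_2$ follows from $[j]_2=(q-1)_2$ for odd $j$ and $[j]_2=(q^2-1)_2\,(j/2)_2$ for even $j$. In the last inequality the tightest cases are $\PSp_4(7)$, $\PSp_6(3)$, $\PSU_4(3)$, $\PSp_4(5)$ and $G_2(3)$, where $n=400,364,280,156,364$ respectively. It follows that
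\[
k-\omega>n/1.85-n/25>n/2.
\]
The action is primitive, so Lemma~\ref{lem:dominant} gives (C2).
\end{proof}

\section{Groups of Lie type in even characteristic}\label{sec:even}

Here parabolic subgroups have odd index, and Wilcox's work already supplies the required matching.

\begin{pro}\label{pro:even}
If $G$ is of Lie type in characteristic $2$, and is not $\mathrm{Sp}_4(2)'$, $G_2(2)'$ or ${}^2F_4(2)'$, then $\CM(G)$ holds.
\end{pro}

\begin{proof}
Take $H$ as in Lemma~\ref{lem:Wilcox}(2). Its index is odd, so $O=\{\alpha\}$. Let $D$ be the double coset of an orbital $\Delta$. There are $x,y\in D$ with $xy\in D$. Then $x\alpha$ and $xy\alpha$ lie in $\Delta(\alpha)$, and $(x\alpha,xy\alpha)\in\Delta$. So Lemma~\ref{lem:easy}(2) and Corollary~\ref{cor:criterion} apply.
\end{proof}

The group $G_2(2)'\cong\PSU_3(3)$ is covered by Proposition~\ref{pro:rankone}. The groups $\mathrm{Sp}_4(2)'\cong A_6$ and ${}^2F_4(2)'$ are treated in the next section.

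\section{Alternating and sporadic groups}\label{sec:sporadic}

\subsection{Alternating groups}

\begin{pro}\label{pro:alt}
If $G=A_m$ with $m\geq5$, then $\CM(G)$ holds.
\end{pro}

\begin{proof}
If $m\not\equiv2\pmod4$, use the natural action. The stabilizer $A_{m-1}$ is admissible, and $m-m_2$ is even, so Lemma~\ref{lem:easy}(1) gives (C2). For odd $m$, (C1) is trivial. If $4\mid m$, then $|O|\geq4$, and $P$ is a Sylow $2$-subgroup of the setwise stabilizer of $O$. That stabilizer induces at least the alternating group on $O$, so $P^O$ is noncyclic.

If $m\equiv2\pmod4$, use the action on $2$-subsets, which has odd degree. Its nondiagonal orbitals consist of the intersecting pairs and the disjoint pairs. The triangles $\{12,13,14\}$ and $\{12,34,56\}$ show that Lemma~\ref{lem:easy}(2) applies.
\end{proof}

\subsection{Sporadic groups and the Tits group}

We use the notation of the \textsc{Atlas} \cite{Atlas}, which is our source for maximal subgroups, element orders and character degrees. The actions in Tables~\ref{tab:dominant} and~\ref{tab:reserve} are primitive, and their point stabilizers are admissible. Their subdegrees are known; see \cite{ILLSS,PS}, the database described in \cite{Muller}, and \cite{MullerB} for $\mathrm B$. For $\mathrm{He}$ and the Tits group see \cite{WebAtlas}.

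\begin{table}[H]
\centering\small
\begin{tabular}{llrrr}
\toprule
$G$&$H$&$n$&largest subdegree $k$&$n_2$\\
\midrule
$\mathrm M_{11}$&$\mathrm M_{10}$&11&10&1\\
$\mathrm M_{12}$&$\mathrm M_{11}$&12&11&4\\
$\mathrm M_{22}$&$2^4\cl A_6$&77&60&1\\
$\mathrm M_{23}$&$\mathrm M_{22}$&23&22&1\\
$\mathrm M_{24}$&$2^4\cl A_8$&759&448&1\\
$\mathrm J_2$&$U_3(3)$&100&63&4\\
$\mathrm{HS}$&$U_3(5)\cl2$&176&175&16\\
$\mathrm{McL}$&$U_4(3)$&275&162&1\\
$\mathrm{Suz}$&$3\dt U_4(3)\cl2$&22880&13608&32\\
$\mathrm{Co}_3$&$\mathrm{McL}\cl2$&276&275&4\\
$\mathrm{Co}_2$&$2^{1+8}\cl S_6(2)$&56925&40320&1\\
$\mathrm{Co}_1$&$3\dt\mathrm{Suz}\cl2$&1545600&1111968&128\\
$\mathrm{Fi}_{22}$&$O_7(3)$&14080&10920&256\\
$\mathrm{Fi}_{23}$&$2\dt\mathrm{Fi}_{22}$&31671&28160&1\\
$\mathrm{Fi}'_{24}$&$\mathrm{Fi}_{23}$&306936&275264&8\\
$\mathrm{Ru}$&${}^2F_4(2)$&4060&2304&4\\
$\mathrm{Ly}$&$3\dt\mathrm{McL}\cl2$&9606125&7185024&1\\
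$\mathrm B$&$2^{1+22}\dt\mathrm{Co}_2$&11707448673375&6685301145600&1\\
$\mathrm M$&$2\dt\mathrm B$&97239461142009186000&64353605265653760000&16\\
${}^2F_4(2)'$&$2.[2^8].5.4$&1755&1024&1\\
\bottomrule
\end{tabular}
\caption{Actions with a subdegree greater than $n/2$.}\label{tab:dominant}
\end{table}

\begin{table}[H]
\centering\small
\begin{tabular}{llrp{9cm}}
\toprule
$G$&$H$&$n$&subdegrees\\
\midrule
$\mathrm J_1$&$L_2(11)$&266&1, 11, 12, 110, 132\\
$\mathrm J_3$&$L_2(16)\cl2$&6156&1, 85, 120, 510, 680, 1360, 1360, 2040\\
$\mathrm{He}$&$2^6\cl3\dt S_6$&29155&1, 90, 120, 384, 960, 960, 1440, 2160, 2880, 2880, 5760, 11520\\
$\mathrm{O'N}$&$L_3(7)\cl2$&122760&1, 5586, 6384, 52136, 58653\\
$\mathrm{HN}$&$2\dt\mathrm{HS}\cl2$&1539000&1, 1408, 2200, 5775, 35200, 123200, 277200, 354816, 739200\\
$\mathrm J_4$&$2^{11}\cl\mathrm M_{24}$&173067389&1, 15180, 28336, 3400320, 32643072, 54405120, 82575360\\
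$\mathrm{Th}$&$2^5\dt L_5(2)$&283599225&1, 248, 59520, 2064384, 2064384, 2539520, 6666240, 35553280, 63995904, 63995904, 106659840\\
\bottomrule
\end{tabular}
\caption{The remaining sporadic groups.}\label{tab:reserve}
\end{table}

\begin{lem}\label{lem:sporadicC1}
Condition {\rm(C1)} holds for every action in the two tables, except that of $\mathrm J_1$.
\end{lem}

\begin{proof}
We may assume that $n_2>1$, so that $n_2\geq4$. If $P^O$ is cyclic, it has order $n_2$, and so $P/P'$ has an element of order $n_2$. This is impossible for $\mathrm{HS}$, $\mathrm{Suz}$, $\mathrm{Co}_1$ and $\mathrm{Fi}_{22}$, which have no elements of that order. In the other cases, $P$ lies in a subgroup $L$ of odd index of the following shape.
\[
\begin{array}{lll@{\qquad\qquad}lll}
G&n_2&L&G&n_2&L\\ \hline
\mathrm M_{12}&4&2^{1+4}\cl S_3&\mathrm{O'N}&8&4\dt L_3(4)\cl2\\
\mathrm J_2,\ \mathrm J_3&4&2^{1+4}\cl A_5&\mathrm{HN}&8&2^{1+8}.(A_5\wr2)\\
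\mathrm{Ru}&4&2^{3+8}\cl L_3(2)&\mathrm{Fi}'_{24}&8&2^{11}\dt\mathrm M_{24}\\
\mathrm{Co}_3&4&2\dt S_6(2)&\mathrm M&16&2^{1+24}\dt\mathrm{Co}_1
\end{array}
\]
Put $R=O_2(L)$. In each case $P/R$ is generated by involutions. For $S_6(2)$, $L_3(2)$ and $L_3(4)$ one may use root elements. The group $\mathrm M_{24}$ has the same Sylow $2$-subgroup as $L_5(2)$, and $\mathrm{Co}_1$ has the same one as $2^{11}\cl\mathrm M_{24}$. The other cases follow at once.

For $\mathrm{Co}_3$ and $\mathrm{O'N}$, the group $R$ is central in a perfect subgroup, so $R\leq P'$ by transfer. Hence $P/P'$ has exponent $2$. In all other cases $R$ is special or elementary abelian, so $R/R'$ is elementary abelian. Thus $P/P'$ has exponent at most $4$, and it has exponent $2$ when $L$ splits over $R$. In every case the exponent is less than $n_2$.
\end{proof}

\begin{pro}\label{pro:sporadic}
If $G$ is a sporadic group or the Tits group, then $\CM(G)$ holds.
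\end{pro}

\begin{proof}
Every row of Table~\ref{tab:dominant} satisfies $k-n_2+1>n/2$. For these groups, the result follows from Lemmas~\ref{lem:dominant} and~\ref{lem:sporadicC1} and Corollary~\ref{cor:criterion}.

For the groups in Table~\ref{tab:reserve} other than $\mathrm J_1$, take $O$ as in Corollary~\ref{cor:criterion}. In $\mathrm J_1$ we have $P\cong C_2^3$, and each involution fixes $10$ of the $266$ points. So we can choose $\alpha$ with $P_\alpha=1$, and we take the regular orbit $O=P\alpha$.

We check the hypotheses of Lemma~\ref{lem:reserve}. In all seven cases $a\geq1$, $\kappa>0.33n$ and $t+\omega<0.21n$, which gives the preliminary inequalities. The last three rows below are lower bounds for the left side divided by the right side in (R1)--(R3).
\[
\begin{array}{l|rrrrrrr}
&\mathrm J_1&\mathrm J_3&\mathrm{He}&\mathrm{O'N}&\mathrm{HN}&\mathrm J_4&\mathrm{Th}\\ \hline
\omega&8&4&1&8&8&1&1\\
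d&56&170&102&10944&133&1333&248\\
t&24&716&6115&11971&167784&3443837&13394297\\ \hline
\text{(R1)}&1.02&1.38&4.4&12&41&370&280\\
\text{(R2)}&1.37&1.03&1.26&290&3.6&35&2.5\\
\text{(R3)}&1.17&1.06&1.13&230&2.9&29&2.3
\end{array}
\]
Here $d$ is the least degree of a nontrivial irreducible character, except for $\mathrm J_3$ and $\mathrm{He}$. In those two groups the characters of least degree, $85$ and $51$, are not real, and the next degrees are $323$ and $153$. So the stated values bound the real degrees from below.

Thus $O$ has a complementary matching in all seven cases. For $G\neq\mathrm J_1$, apply Lemma~\ref{lem:sporadicC1} and Corollary~\ref{cor:criterion}. For $\mathrm J_1$, the group $H$ has a complete mapping fixing $1$, and the regular orbit $O$ carries a matching balanced for $P$. So Proposition~\ref{pro:lifting} applies with $K=P$.
\end{proof}

\section{Summary and concluding remarks}\label{sec:summary}

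\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition on $P$ is necessary by \cite{HP}. Suppose that $\CM(G)$ fails for some admissible group, and choose such a group $G$ of least order. By Proposition~\ref{pro:reduction}, $G$ is nonabelian simple. By the classification, it is covered by one of Propositions~\ref{pro:rankone}, \ref{pro:higher}, \ref{pro:even}, \ref{pro:alt} and~\ref{pro:sporadic}, which is a contradiction. So $G\setminus P$ has a complete mapping triple for every admissible $G$, and this triple extends any complete mapping of $P$ to $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:parity}]
Condition (1) of Theorem~\ref{thm:Yu} follows from Theorem~\ref{thm:main}, and condition (2) follows from Proposition~\ref{pro:rankone}.
\end{proof}

Theorem~\ref{thm:Yu} is needed only when $|P|$ is $4$ or $8$. In the other cases, the corollary follows directly from Theorem~\ref{thm:main} and \cite[Theorem~1.1.6]{BW}. The proof of Theorem~\ref{thm:main} uses the existence part of Theorem~\ref{thm:HP} only for $2$-groups.

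One may ask which other subgroups can be stabilized. A subgroup of index $2$ never can, because the product of two elements outside it lies inside it. We do not know whether an admissible group has a complete mapping stabilizing any given admissible subgroup of index other than $2$.

\end{document}
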